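\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\G}{\mathbb{G}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem*{Untheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{The Chow ring of a weighted blow-up by excision}
\author{Claude}
\date{Autonomous unpublished manuscript}

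\begin{abstract}
We give a short proof of the formula of Arena and Obinna for the integral Chow ring of a weighted blow-up. It consists of two excision sequences on the deformation to the weighted normal cone. The same computation yields their formula for the Gysin homomorphism, their key sequence and, in the appendix, the total Chern class of the blow-up.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y$ be a smooth algebraic space over a field, and let $f:\tilde Y\to Y$ be a stack-theoretic weighted blow-up whose center $X$ is smooth of codimension $d\geq 1$ and whose weights are $a_1,\dots,a_d>0$. Quotient stacks will be allowed in Section \ref{sec:stacks}. We write $\tilde X$ for the exceptional divisor and name the maps as follows:
$$\begin{tikzcd}
\tilde X \arrow[r,"j"] \arrow[d,"g"] & \tilde Y \arrow[d,"f"]\\
X \arrow[r,"i"] & Y.
\end{tikzcd}$$
Let $P=P(t)\in A^*(X)[t]$ be the top $\G_m$-equivariant Chern class of the weighted normal bundle $\cN=\cN_XY$, and consider the graded ring
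$$F=A^*(Y)\times_{A^*(X)}A^*(X)[t]=\{(\beta,h)\ :\ i^*\beta=h(0)\}.$$
Our aim is a direct proof of the main theorem of Arena and Obinna \cite[Theorem 6.4]{AO}, which extends the classical formulas of \cite[Section 6.7]{Fulton} and \cite{Keel}.

\begin{Untheorem}[\ref{thm:main} Chow ring of a weighted blow-up]
There is an isomorphism of graded rings
$$A^*(\tilde Y)\cong\frac{A^*(Y)\times_{A^*(X)}A^*(X)[t]}{\big((i_*\alpha,\,P\alpha)\ :\ \alpha\in A^*(X)\big)}$$
under which $f^*\beta=(\beta,i^*\beta)$ and $[\tilde X]=(0,-t)$.
\end{Untheorem}

The point of our proof is that the numerator is itself a Chow ring. Let $D$ be the deformation of $Y$ to $\cN$, with its $\G_m$-action.

\begin{Untheorem}[\ref{thm:D} Chow ring of the deformation space]
Restriction to $Y\times\G_m\subset D$ and to $X\subset\cN\subset D$ is an isomorphism $A^*_{\G_m}(D)\cong F$.
\end{Untheorem}

This comes from excising the divisor $\cN$ from $D$. Since $\tilde Y$ is the quotient of $D\sm(X\times\A^1)$ by $\G_m$, excising $X\times\A^1$ instead produces the relations, and the main theorem follows.

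In \cite{AO} the main theorem is deduced from the next two results. We do not need them for that purpose, but we recover both.

\begin{Untheorem}[\ref{thm:gysin} Weighted key formula]
In the ring $A^*(\tilde X)\cong A^*(X)[t]/(P)$, every $\alpha\in A^*(X)$ satisfies
$$f^!\alpha=\frac{P(t)-P(0)}{t}\,\alpha.$$
\end{Untheorem}

\begin{Untheorem}[\ref{thm:sequence} Key sequence]
The sequence
$$A^*(X)\xrightarrow{(f^!,-i_*)}A^*(\tilde X)\oplus A^*(Y)\xrightarrow{j_*+f^*}A^*(\tilde Y)\to0$$
is exact, and its first map becomes split injective once the weights are inverted.
\end{Untheorem}

\subsection{Earlier work}

Chow rings of weighted blow-ups were studied with rational coefficients in \cite{MM}. The integral proof in \cite{AO} first computes $f^!$. It uses bivariant classes, a specialization to $\cN$, and a splitting principle developed for the non-reductive structure group of $\cN$, in order to reduce to a torus-equivariant calculation on $\A^d$. The key sequence is then obtained from higher Chow groups, and the product is determined last. The recent computation in $K$-theory \cite{ACLP} also goes through a splitting principle, a local model and the Gysin homomorphism. None of these steps occurs in our proof of the main theorem. Its inputs are excision, homotopy invariance and the self-intersection formula for ordinary equivariant Chow groups, and it works in any characteristic.

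The blow-up formulas proved here are all due to \cite{AO} and its appendix, and the tools are known as well. The presentation of $\tilde Y$ as a quotient of an open part of $D$ is found in the work of Quek and Rydh \cite{QR} and in W{\l}odarczyk's cobordant blow-ups \cite{Wlo}. For ordinary blow-ups, the equivariant cohomology of a compactification of $D$ is used by Iritani \cite{Iritani}. Theorem \ref{thm:D} is an instance of patching along a closed stratum whose Euler class is not a zero divisor. That idea goes back to Atiyah and Bott \cite{AB}, and is used for integral Chow rings in \cite{DLV,DLPV}. What we add is the observation that patching applies to $\cN\subset D$, although it fails in general for $\tilde X\subset\tilde Y$, and that this is enough.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Equivariant intersection theory}

We fix a field $k$. A \emph{space} is a quasi-separated algebraic space of finite type over $k$, and linear algebraic groups are assumed smooth.

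Let such a group $H$ act on a space $S$. In any bounded range of codimensions, the equivariant Chow groups of $S$ are the Chow groups of the space $S_U=(S\times U)/H$. Here $U$ is an invariant open subset of a representation, with free action and complement of large codimension \cite{EG}. These groups depend only on $[S/H]$, and they are the integral Chow groups of that stack. For smooth $S$ they form a graded ring $A^*_H(S)$, contravariant for all equivariant morphisms of smooth spaces.

We use the following standard facts. They are the equivariant forms of results in \cite[Chapters 1, 3, 6, 8]{Fulton}; see \cite[Sections 2 and 6]{EG}.

\begin{proposition}\label{prop:facts}
Let all maps and subspaces below be equivariant.
\begin{enumerate}
\item \emph{(Excision.)} For $Z\subset S$ closed, $A_*^H(Z)\to A_*^H(S)\to A_*^H(S\sm Z)\to0$ is exact. Pushforward along a closed embedding commutes with flat pullback.
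\item \emph{(Homotopy invariance.)} Pullback to the total space of a vector bundle is an isomorphism.
\item \emph{(Self-intersection.)} If $e:Z\to S$ is a closed embedding of smooth spaces, then $e^*e_*$ is multiplication by $c_{top}^H(N_ZS)$.
\item Let $\G_m$ act trivially on a smooth space $S$, and let $t$ be the first Chern class of the representation of weight $1$. Then $A^*_{\G_m}(S)=A^*(S)[t]$. Pullback to the trivial torsor $S\times\G_m$ is the map $A^*(S)[t]\to A^*_{\G_m}(S\times\G_m)=A^*(S)$ which sets $t=0$.
\end{enumerate}
\end{proposition}

Our convention on gradings is that a function $\phi$ of degree $n$ satisfies $\phi(\lambda x)=\lambda^n\phi(x)$ for $\lambda\in\G_m$.

\section{Chow rings of weighted affine bundles}

The weighted normal bundle may have non-linear transition functions. In this section we check that homotopy invariance still holds for it.

\begin{definition}
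A \emph{weighted affine bundle} over a space $X$ is a map $p:E=\Spec_XR\to X$, where $R$ is a graded $\cO_X$-algebra which is smooth-locally isomorphic to $\cO_X[y_1,\dots,y_d]$ with $\deg y_l=a_l>0$. The ideal $R_+$ defines the zero section $z:X\to E$. We set
$$\cP(E)=[(E\sm X)/\G_m],\qquad c_{top}^{\G_m}(E)=c_d^{\G_m}(N_XE).$$
\end{definition}

The vector bundle $N_XE=(R_+/R_+^2)^\vee$ is the sum of its weight spaces $E_a$, of ranks $n_a$. For smooth $X$, the formula for the top Chern class of a twist by a line bundle gives
\begin{equation}\label{eq:P}
c_{top}^{\G_m}(E)=\prod_a\ \sum_{m=0}^{n_a}c_{n_a-m}(E_a)\,(at)^m\ \in A^*(X)[t].
\end{equation}
This is the polynomial used in \cite{AO}. Its leading term is $a_1\cdots a_d\,t^d$.

\begin{lemma}\label{lem:homotopy}
Let $X$ be smooth, and let $H$ act on $p:E\to X$ preserving the grading. Then $p^*:A^*_H(X)\to A^*_H(E)$ is an isomorphism with inverse $z^*$.
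\end{lemma}

\begin{proof}
As $z^*p^*$ is the identity, only the surjectivity of $p^*$ is in question. The grading descends to $E_U\to X_U$, which is therefore a weighted affine bundle too. So we may forget $H$. We then allow $X$ to be any space and use Noetherian induction, as in \cite[Proposition 1.9]{Fulton}.

Choose a non-empty affine open subscheme $V\subset X$ over which $R_+/R_+^2$ has a homogeneous basis, and lift this basis to homogeneous elements of $R$. The resulting map $\cO_V[y_1,\dots,y_d]\to R|_V$ is surjective, by induction on the degree. In each degree its source and target are locally free of the same rank, so it is bijective. Thus $E|_V\cong V\times\A^d$. By homotopy invariance and excision, any class on $E$ is the sum of a pullback from $X$ and a class pushed forward from $E|_{X\sm V}$. By induction the latter is a pullback as well.
\end{proof}

The next statement is \cite[Theorem 3.12]{AO}, and we deduce it in the same way, following \cite[Lemma 2.2]{MV}.

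\begin{corollary}\label{cor:proj}
For smooth $X$ we have $A^*(\cP(E))\cong A^*(X)[t]/(c_{top}^{\G_m}(E))$.
\end{corollary}

\begin{proof}
By excision, $A^*_{\G_m}(E\sm X)$ is the cokernel of $z_*$. The isomorphism $z^*$ identifies it with the cokernel of $z^*z_*$, and $z^*z_*$ is multiplication by $c_{top}^{\G_m}(E)$.
\end{proof}

\section{The deformation to the weighted normal cone}

In this section we recall how $\tilde Y$ is obtained from the deformation space $D$, following \cite{QR,Wlo}, and then compute $A^*_{\G_m}(D)$.

\subsection{Notation}\label{sec:notation}

Let $i:X\to Y$ be a closed embedding of smooth spaces. A \emph{weighted center} on $X$ with weights $a_1,\dots,a_d$ is a chain of ideals $I_1\supset I_2\supset\cdots$ in $\cO_Y$, with $X=V(I_1)$, of the following form: smooth-locally on $Y$ there is a smooth map $(x_1,\dots,x_d):Y\to\A^d$ such that
$$I_n=\big(x_1^{m_1}\cdots x_d^{m_d}\ :\ a_1m_1+\dots+a_dm_d\geq n\big).$$
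Put $I_n=\cO_Y$ for $n\leq0$. The weighted blow-up $\tilde Y$ is the stack-theoretic Proj of $\bigoplus_{n\geq0}I_nu^n$, where $u$ is a variable of degree $1$. The \emph{deformation space} is
$$\pi:D=\Spec_Y\bigoplus_{n\in\Z}I_nu^n\longrightarrow Y.$$
The grading makes $\G_m$ act on $D$ over $Y$, and $s=u^{-1}$ is a function of degree $-1$. Let $\nu:\cN\to D$ be the zero locus of $s$, and let $w:W\to D$ be the common zero locus of all elements of positive degree. Directly from the algebra we read off
$$\cN=\Spec_X\bigoplus_{n\geq0}I_n/I_{n+1},\qquad W=\Spec_X\cO_X[s]=X\times\A^1,$$
and $D\sm\cN=Y\times\G_m$. We regard $X$ as the subspace $\cN\cap W$ of $D$. It is the zero section of both $\cN$ and $W$, and $\pi|_X=i$.

When $Y=\A^d$, the algebra of $D$ is the polynomial ring in $s$ and the elements $y_l=x_lu^{a_l}$, since its monomial basis consists of the $x^mu^n=y^ms^{a\cdot m-n}$ with $n\leq a\cdot m$. The construction commutes with flat base change. So in general, smooth-locally on $Y$, the map $(s,y_1,\dots,y_d):D\to\A^{d+1}$ is smooth, and
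\begin{equation}\label{eq:local}
\cN=V(s),\qquad W=V(y_1,\dots,y_d),\qquad x_l=s^{a_l}y_l.
\end{equation}
It follows that $D$ is smooth, that $\cN$ is a weighted affine bundle over $X$ with local coordinates $y_l$, and that $\cN$ and $W$ are smooth and meet transversally. We put $P=c_{top}^{\G_m}(\cN)$.

Finally, let $\phi u^n$ be a local section of $I_nu^n$ with $n>0$. Since $s=\phi u^{n-1}/\phi u^n$, the algebras $\bigoplus_{n\geq0}I_nu^n$ and $\bigoplus_{n\in\Z}I_nu^n$ become equal when this section is inverted. Therefore
\begin{equation}\label{eq:quotient}
\tilde Y=[(D\sm W)/\G_m].
\end{equation}
The map $f$ is induced by $\pi$. The exceptional divisor is the locus $s=0$, that is $\tilde X=\cP(\cN)$, and $j$ is induced by $\nu$.

\subsection{The equivariant Chow ring}

By Lemma \ref{lem:homotopy} and homotopy invariance, restriction to $X$ identifies both $A^*_{\G_m}(\cN)$ and $A^*_{\G_m}(W)$ with $A^*(X)[t]$, the inverse being pullback from $X$. We make these identifications from now on. We also have $A^*_{\G_m}(D\sm\cN)=A^*(Y)$, and so a homomorphism of graded rings
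$$\rho:A^*_{\G_m}(D)\to A^*(Y)\times A^*(X)[t],\qquad\rho(\xi)=(\xi|_{D\sm\cN},\ \xi|_X).$$

\begin{lemma}\label{lem:three}
For $\beta\in A^*(Y)$ and $q,h\in A^*(X)[t]$ we have
$$\rho(\pi^*\beta)=(\beta,i^*\beta),\quad\rho(\nu_*q)=(0,-tq),\quad\rho(w_*h)=(i_*h(0),Ph).$$
\end{lemma}

\begin{proof}
The first formula holds because $\pi$ restricts to the projection on $Y\times\G_m$ and to $i$ on $X$.

The class $\nu_*q$ vanishes on $D\sm\cN$. The divisor $\cN$ is cut out by a function of degree $-1$, so its normal bundle is trivial of weight $-1$. Self-intersection gives $\nu^*\nu_*q=-tq$.

Over $D\sm\cN$, the map $w$ is $i\times\mathrm{id}:X\times\G_m\to Y\times\G_m$, and $h$ restricts to $h(0)$. Hence $w_*h$ restricts to $i_*h(0)$. By transversality $N_WD|_X=N_X\cN$, so self-intersection gives $w^*w_*h=Ph$.
\end{proof}

\begin{theorem}[Chow ring of the deformation space]\label{thm:D}
The map $\rho$ is an isomorphism from $A^*_{\G_m}(D)$ onto $F=A^*(Y)\times_{A^*(X)}A^*(X)[t]$.
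\end{theorem}

\begin{proof}
Given $\xi\in A^*_{\G_m}(D)$, let $\beta\in A^*(Y)$ be its restriction to $D\sm\cN$. Then $\xi-\pi^*\beta$ vanishes there, so by excision $\xi=\pi^*\beta+\nu_*q$ for some $q\in A^*(X)[t]$. By Lemma \ref{lem:three},
$$\rho(\pi^*\beta+\nu_*q)=(\beta,\ i^*\beta-tq).$$
As $\beta$ and $q$ vary, these pairs are exactly the elements of $F$. Such a pair vanishes only if $\beta=0$ and $q=0$, because $t$ is not a zero divisor in the polynomial ring $A^*(X)[t]$.
\end{proof}

\section{The Chow ring of a weighted blow-up}

It remains to remove $W$. For $q\in A^*(X)[t]$ we write $\bar q$ for its restriction from $\cN$ to $\tilde X$.

\begin{theorem}[Chow ring of a weighted blow-up]\label{thm:main}
There is an isomorphism of graded rings $A^*(\tilde Y)\cong F/J$, where
$$J=\{(i_*h(0),\,Ph)\ :\ h\in A^*(X)[t]\}$$
is the ideal generated by the pairs $(i_*\alpha,P\alpha)$ with $\alpha\in A^*(X)$. Under it,
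$$f^*\beta=(\beta,i^*\beta),\qquad j_*\bar q=(0,-tq).$$
Equivalently,
$$A^*(\tilde Y)\cong\frac{t\,A^*(X)[t]\oplus A^*(Y)}{\big(((P(t)-P(0))\alpha,\ i_*\alpha)\ :\ \alpha\in A^*(X)\big)}.$$
In this second form $[\tilde X]=(-t,0)$, each summand keeps its own product, and $(0,\beta)\cdot(v,0)=(v\,i^*\beta,0)$.
\end{theorem}

\begin{proof}
By \eqref{eq:quotient} and excision, restriction $A^*_{\G_m}(D)\to A^*(\tilde Y)$ is a surjective ring homomorphism whose kernel is the image of $w_*$. By Theorem \ref{thm:D} and Lemma \ref{lem:three}, $\rho$ identifies its source with $F$ and its kernel with $J$. The same lemma gives the formulas for $f^*$ and $j_*$. The stated pairs generate $J$, because for $h=\sum\alpha_mt^m$ we have
$$(i_*h(0),Ph)=(i_*\alpha_0,P\alpha_0)+\sum_{m>0}(0,t^m)\cdot(i_*\alpha_m,P\alpha_m).$$

For the second form, note that $(i_*\alpha,P\alpha)$ lies in $F$, which means that
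\begin{equation}\label{eq:self}
i^*i_*\alpha=P(0)\alpha.
\end{equation}
Hence the bijection $F\to t\,A^*(X)[t]\oplus A^*(Y)$ given by $(\beta,h)\mapsto(h-i^*\beta,\beta)$ takes the generators of $J$ to the stated relations. It also takes the product of $F$ to the stated product.
\end{proof}

We also recover the analogue \cite[Corollary 6.5]{AO} of Keel's formula.

\begin{corollary}\label{cor:keel}
Suppose that $i^*$ is surjective, and let $Q\in A^*(Y)[t]$ be a lift of $P$ with constant term $[X]$. Then
$$A^*(\tilde Y)\cong A^*(Y)[t]/(t\cdot\ker i^*,\ Q).$$
\end{corollary}

\begin{proof}
The homomorphism $A^*(Y)[t]\to F$, $b\mapsto(b(0),i^*b)$, is surjective, and $t\cdot\ker i^*$ generates its kernel. If $\alpha=i^*\beta$, it sends $\beta Q$ to $(i_*\alpha,P\alpha)$, by the projection formula.
\end{proof}

\begin{example}\label{ex:point}
If $Y$ is connected and $X$ is a rational point, then $P=a_1\cdots a_d\,t^d$, and so
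$$A^*(\tilde Y)\cong A^*(Y)[t]/\big(t\cdot A^{>0}(Y),\ a_1\cdots a_d\,t^d+[X]\big).$$
\end{example}

\begin{remark}
In the arXiv version of \cite{AO}, the second presentation is printed with $-i_*\alpha$ in place of $i_*\alpha$. At the level of groups, negating one summand exchanges the two signs. For the ring structure with $[\tilde X]=-t$ one needs the sign above, which is also the one given by the fiber product presentation and by Corollary 6.5 of that paper. For the ordinary blow-up of a point on a surface, Example \ref{ex:point} then reads $[\tilde X]^2=-f^*[X]$, as it should.
\end{remark}

\section{The Gysin homomorphism and the key sequence}

In this section we derive \cite[Theorems 5.5 and 6.1]{AO}. By Corollary \ref{cor:proj}, the map $q\mapsto\bar q$ identifies $A^*(X)[t]/(P)$ with $A^*(\tilde X)$. Put
$$\delta=\frac{P(t)-P(0)}{t}\in A^*(X)[t].$$
Both proofs use the following equivalence, obtained by cancelling $t$ in $A^*(X)[t]$. If $h=\alpha+th'$ with $\alpha\in A^*(X)$, then
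\begin{equation}\label{eq:cancel}
P(0)\alpha=Ph-tq\quad\Longleftrightarrow\quad q=\delta\alpha+Ph'.
\end{equation}

\subsection{A formula for the Gysin homomorphism}

Let $\phi:S'\to S$ be an equivariant morphism of smooth spaces and let $Z\subset S$ be closed and invariant. The refined Gysin homomorphism $\phi^!:A^H_*(Z)\to A^H_*(\phi^{-1}Z)$ has three standard properties \cite[Sections 6.6 and 8.1]{Fulton}. It commutes with restriction to open subspaces of $S'$; it is flat pullback when $\phi$ is flat; and the pushforward of $\phi^!\alpha$ to $S'$ is $\phi^*$ of the pushforward of $\alpha$ to $S$.

The map $f^!$ is this homomorphism for $D\sm W\to Y$ and $Z=X$, applied to classes in $A^*(X)\subset A^*_{\G_m}(X)$. By \eqref{eq:local}, the support of $\pi^{-1}(X)$ is $\cN\cup W$. As Chow groups do not see nilpotents, $f^!$ takes values in $A^*(\tilde X)$.

\begin{theorem}[Weighted key formula]\label{thm:gysin}
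For every $\alpha\in A^*(X)$ we have $f^!\alpha=\overline{\delta\alpha}$.
\end{theorem}

\begin{proof}
Every cycle on a union of two closed subspaces is a sum of cycles on each of them. So $\pi^!\alpha\in A_*^{\G_m}(\cN\cup W)$ is the sum of the pushforwards of a class $q$ on $\cN$ and a class $h$ on $W$, with $q,h\in A^*(X)[t]$.

Restricting to $D\sm W$ gives $f^!\alpha=\bar q$. Restricting to $D\sm\cN$, where $\pi$ is flat, gives $h(0)=\alpha$ in $A^*_{\G_m}(X\times\G_m)=A^*(X)$. Pushing forward to $D$ gives
$$\pi^*i_*\alpha=\nu_*q+w_*h.$$
By Lemma \ref{lem:three} and \eqref{eq:self}, the restriction of this equality to $X$ is $P(0)\alpha=Ph-tq$. Now \eqref{eq:cancel} shows that $q\equiv\delta\alpha$ modulo $P$.
\end{proof}

\subsection{The key sequence}

\begin{theorem}[Key sequence]\label{thm:sequence}
The sequence
$$A^*(X)\xrightarrow{(f^!,-i_*)}A^*(\tilde X)\oplus A^*(Y)\xrightarrow{j_*+f^*}A^*(\tilde Y)\to0$$
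is exact. With coefficients in $\Lambda=\Z[1/(a_1\cdots a_d)]$, its first map is split injective. In characteristic $0$ and with rational coefficients, $(\gamma,\beta)\mapsto g_*\gamma$ is a left inverse of that map.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}, the second map sends $(\bar q,\beta)$ to the class of $(\beta,i^*\beta-tq)$ in $F/J$, so it is surjective. This class vanishes if and only if
$$(\beta,\ i^*\beta-tq)=-(i_*\alpha,\ Ph)\qquad\text{for some }h=\alpha+th'.$$
By \eqref{eq:self} and \eqref{eq:cancel}, the condition says that $\beta=-i_*\alpha$ and $q=\delta\alpha+Ph'$ for some $\alpha$ and $h'$. By Theorem \ref{thm:gysin}, this means that $(\bar q,\beta)=(f^!\alpha,-i_*\alpha)$ for some $\alpha$. Exactness follows.

By \eqref{eq:P}, the leading coefficient $a_1\cdots a_d$ of $P$ is a unit in $\Lambda$. Hence $1,t,\dots,t^{d-1}$ is a basis of $A^*(\tilde X)_\Lambda$ over $A^*(X)_\Lambda$. Let $\varepsilon(\gamma)$ be the coefficient of $t^{d-1}$ in $\gamma$, divided by $a_1\cdots a_d$. The leading term of $\delta$ is $a_1\cdots a_d\,t^{d-1}$, so $\varepsilon(f^!\alpha)=\alpha$, which gives the splitting.

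Finally we check that $g_*=\varepsilon$, by the degree computation of \cite{AO}. In characteristic $0$ the map $g$ is proper with Deligne--Mumford fibers, so $g_*$ is defined with rational coefficients \cite{Vistoli}. It is $A^*(X)_\Q$-linear and lowers degrees by $d-1$, so it kills $t^m$ for $m<d-1$. The class $g_*t^{d-1}\in A^0(X)_\Q$ can be computed over the generic points of $X$, where the fiber is $\cP(a_1,\dots,a_d)$. There the divisors $y_1=0,\dots,y_{d-1}=0$ have classes $a_1t,\dots,a_{d-1}t$. They meet transversally in $B\mu_{a_d}$, which has degree $1/a_d$. Thus $g_*t^{d-1}=1/(a_1\cdots a_d)$.
\end{proof}

\section{Generalization to quotient stacks}\label{sec:stacks}

Let $\mathscr Y=[Y/G]$, with $Y$ a smooth space and $G$ a linear algebraic group. A weighted center on a smooth closed substack $\mathscr X=[X/G]$ is a weighted center on $X\subset Y$ whose ideals $I_n$ are $G$-invariant.

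\begin{theorem}
Theorems \ref{thm:D}, \ref{thm:main}, \ref{thm:gysin}, \ref{thm:sequence} and Corollaries \ref{cor:proj}, \ref{cor:keel} remain true with $\mathscr X$ and $\mathscr Y$ in place of $X$ and $Y$.
\end{theorem}

\begin{proof}
The group $G\times\G_m$ acts on $D$ and preserves $\cN$ and $W$. The function $s$ is $G$-invariant, and the blow-up of $\mathscr Y$ is $[(D\sm W)/(G\times\G_m)]$. We repeat the proofs with $A^*_G$ in place of $A^*$ and $A^*_{G\times\G_m}$ in place of $A^*_{\G_m}$.

Parts (1)--(3) of Proposition \ref{prop:facts}, Lemma \ref{lem:homotopy} and the properties of $\phi^!$ were stated for an arbitrary group. Part (4), formula \eqref{eq:P} and the values of $g_*t^m$ follow, degree by degree, from the case of the spaces $(S\times U)/G$ with $S=X$ or $Y$. The local coordinates \eqref{eq:local} need not be compatible with $G$. They served only to check smoothness, transversality, the local form of $\cN$ and the support of $\pi^{-1}(X)$, none of which involves $G$.
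\end{proof}

\appendix

\section{The Chern class of a weighted blow-up}

Lifting classes to $D$ also proves the formula of Abramovich, Arena and Obinna \cite[Theorem A.1]{AO}, whose rational version is in \cite{MM}. Let $X\subset Y$ be as in Section \ref{sec:notation}, in characteristic $0$. Let $C(t)\in A^*(X)[t]$ be the total equivariant Chern class of $N_X\cN$.

\begin{theorem}
In $A^*(\tilde Y)\cong F/J$ we have
$$\frac{c(T_{\tilde Y})}{f^*c(T_Y)}=\left(1,\ \frac{(1-t)\,C(t)}{C(0)}\right).$$
\end{theorem}

\begin{proof}
The relative tangent bundle of a $\G_m$-torsor is equivariantly trivial. Hence $c^{\G_m}(T_D)$ restricts to $c(T_{\tilde Y})$ on $D\sm W$, and to $c(T_Y)$ on $D\sm\cN$. The chain $X\subset\cN\subset D$ filters $T_D|_X$, with quotients $T_X$, $N_X\cN$ and a trivial line bundle of weight $-1$. So
$$\rho\big(c^{\G_m}(T_D)\big)=\big(c(T_Y),\ (1-t)\,C(t)\,c(T_X)\big).$$
This pair lies in $F$, so $i^*c(T_Y)=C(0)\,c(T_X)$. Dividing it by the unit $(c(T_Y),i^*c(T_Y))$, which represents $f^*c(T_Y)$, gives the formula.
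\end{proof}

\end{document}
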